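# Convexity of Segre Numbers, Integral Closure, and a Minkowski Inequality for Arbitrary Ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for two ideals of a formally equidimensional Noetherian local ring to have the same integral closure. It assumes no inclusion between the ideals and uses one linear condition in each codimension. For ideals of height at least two, the conditions involve only the Segre numbers of the two ideals and of their product. The criterion strengthens Gassler's theorem on analytic germs and comes from a convexity property of Segre numbers. We also extend the Minkowski inequality of Teissier, Rees and Sharp, together with its equality case, to all ideals of height at least two. Examples show that the hypotheses cannot be dropped.

## 0. Introduction

Let $I,J$ be $\mathfrak m$-primary ideals in a formally equidimensional local ring $(R,\mathfrak m)$ of dimension $n\ge2$. By work of Teissier [T1, T2], Rees and Sharp [RS], and Katz [Ka],
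$$e(IJ)^{1/n}\le e(I)^{1/n}+e(J)^{1/n},\tag{0.1}$$
with equality exactly when $\overline{I^a}=\overline{J^b}$ for some positive integers $a,b$. Unlike Rees' theorem [R1], this compares two ideals neither of which need contain the other.

For other ideals, the Segre numbers $e_1(I),\dots,e_n(I)$ of Gaffney and Gassler [GG] take the place of the multiplicity. On an analytic germ, Gassler [Ga] defined mixed Segre numbers $e_k^{i,j}(I,J)$. His main theorem [Ga, (4.4)] states that $\bar I=\bar J$ if and only if $e_1(I)=e_1(I+J)=e_1(J)$ and, for $k=2,\dots,n$,
$$e_k(I)=e_k^{k-1,1}=e_k^{k-2,2},\qquad e_k^{2,k-2}=e_k^{1,k-1}=e_k(J).\tag{0.2}$$

Segre numbers were later identified with the Achilles–Manaresi multiplicity sequence [AM, AR]. Polini, Trung, Ulrich and Validashti [PTUV] extended the Rees theorem of [GG], for nested ideals, to equidimensional universally catenary local rings. Mixed multiplicity sequences and product formulas were developed in [CJ, FJ]. The inequality (0.1) has been extended to graded families of primary ideals [Cu]. Its extension to non-primary ideals and filtrations in [CS] concerns the multiplicity along the largest components of the zero set. As far as we know, there has been no version that determines an arbitrary ideal up to powers and integral closure.

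Our first result, Corollary (3.6), holds in every formally equidimensional local ring. It says that $\bar I=\bar J$ if and only if
$$2e_1(I+J)\ge e_1(I)+e_1(J)\quad\text{and}\quad e_k(IJ)\ge 2^{k-1}\bigl(e_k(I)+e_k(J)\bigr)\quad(2\le k\le n).$$
The first condition is empty in height at least two. In each codimension, the second can be replaced by a condition on a single mixed Segre number. For instance, on an analytic germ the four equalities (0.2) can be replaced by
$$k\,e_k^{i,k-i}(I,J)\ge i\,e_k(I)+(k-i)\,e_k(J)$$
for any one $i$ with $0<i<k$. No codimension can be omitted.

Our second result, Theorem (4.5), extends (0.1). For $\varepsilon>0$, let $\|I\|_\varepsilon$ be the positive root $\rho$ of $\sum_k e_k(I)\rho^{-k}=\varepsilon$. If $I$ and $J$ have height at least two, then for all small $\varepsilon$
$$\|IJ\|_\varepsilon\le\|I\|_\varepsilon+\|J\|_\varepsilon,$$
with equality if and only if $\overline{I^a}=\overline{J^b}$ for some $a,b$. The same holds in height one if suitable powers of the ideals agree in codimension one. For $\mathfrak m$-primary ideals this is the classical theorem. The chain condition on Segre cycles imposed in [Ga, (4.8)] is not needed.

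We use no result of [Ga], because some of its statements need correction. The proof of its main theorem uses Lemma (4.2) of that paper, which asserts that the moving parts of certain Segre numbers coincide. That lemma fails, and so do the Minkowski statements (4.7) and (4.8)(2) of that paper; see (5.5). We keep Teissier's and Gassler's strategy of reducing to surfaces, and Gassler's induction on the codimension. The new point is that the moving parts can be controlled by a second negative semidefinite intersection form.

Section 1 sets up mixed Segre numbers as a multilinear form. Section 2 contains what we need from surface theory. Convexity and the criterion are proved in Section 3, and the Minkowski inequality in Section 4. Section 5 gives examples and an application to equisingularity.

## 1. Mixed Segre Numbers

**(1.1) Setup.** Let $(R,\mathfrak m)$ be a formally equidimensional Noetherian local ring of dimension $n\ge1$, and let $X=\operatorname{Spec}R$. All ideals $I,J,K,\dots$ of $R$ are proper and of positive height. We write
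$$I\sim_kJ\quad\text{if}\quad\overline{I_{\mathfrak p}}=\overline{J_{\mathfrak p}}\ \text{ for all primes $\mathfrak p$ of height at most }k.$$
Thus $I\sim_nJ$ means $\bar I=\bar J$. The relation $\sim_k$ is preserved and reflected by flat local extensions. It holds if and only if it holds modulo every minimal prime. Replacing $R$ by $R[t]_{\mathfrak mR[t]}$ if necessary, we assume that the residue field is infinite.

Given ideals $I_1,\dots,I_k$, choose general elements $f_j\in I_j$. These are linear combinations of generators whose coefficients have residues in a suitable nonempty Zariski-open set. Starting with $P_0=[X]$, define cycles by
$$\operatorname{div}(f_j)\cdot P_{j-1}=P_j+\Lambda_j,$$
where $\Lambda_j$ collects the components contained in $V(I_j)$. Put
$$e(I_1,\dots,I_{k-1};I_k)=\operatorname{mult}\Lambda_k,\qquad\text{where }\operatorname{mult}[V(\mathfrak p)]=e(R/\mathfrak p).$$
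Proposition (1.4) will show that this does not depend on the choices.

We write $I^{[i]}$ for $I$ repeated $i$ times. Then $e_k(I)=e(I^{[k-1]};I)$ is the $k$th Segre number; see [GG] and [CPU, Theorem C]. Mixed numbers with one distinguished ideal were introduced through Hilbert functions in [FJ]. We work only with the description by cycles.

If $I$ has height $c$, then $e_k(I)=0$ for $k<c$, and
$$e_c(I)=\sum_{\operatorname{ht}\mathfrak p=c}e(R/\mathfrak p)\,e(I_{\mathfrak p})>0,\tag{1.1.1}$$
where the unit ideal has multiplicity zero [PTUV, §2].

**(1.2) Reductions.** Flat pullback to $\widehat R$ or to $R[[u]]$ commutes with the construction and preserves multiplicities. The extra Segre number $e_{n+1}(IR[[u]])$ is zero, because $P_n=0$. The construction is also additive in $[X]$. To prove a linear relation among numbers of codimension $k$, or to discuss when it is an equality, we may therefore assume that $R$ is a complete domain and that $k<n$.

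**(1.3) Intersection numbers.** Let $R$ be a complete domain. Let $\pi\colon Y\to X$ be the normalized blowup of the product of $\mathfrak m$ and the finitely many ideals under discussion. Write $I\mathcal O_Y=\mathcal O_Y(-D_I)$, and put
$$A_I=-D_I,\qquad M=D_{\mathfrak m},\qquad H=-M.$$
The divisors $A_I$ and $H$ are globally generated. Let $\mathcal D$ be the group generated by $M$ and the $D_I$, and let $B$ be the union of their supports.

An integral subscheme of $Y$ is *vertical* if it lies in the closed fibre, and *horizontal* otherwise. So every cycle splits as $Z=Z^{\rm hor}+Z^{\rm ver}$. A zero-cycle class on the closed fibre is identified with its degree over the residue field.

We use intersections with Cartier divisors as in [Fu, Chapter 2]; see [St] for schemes over a universally catenary base. In particular, $D\cdot(D'\cdot Z)=D'\cdot(D\cdot Z)$ in the Chow group of $|D|\cap|D'|\cap|Z|$. This is an equality of cycles when the intersection is proper. For a horizontal $r$-cycle $Z$, we have [CC, §3]
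$$\operatorname{mult}\pi_*Z=H^{r-1}M\cdot Z.\tag{1.3.1}$$

A nonzero $f_j\in I_j$ has divisor $D_{I_j}+F_j$ on $Y$, with $F_j$ effective. For general $f_1,f_2,\dots$, every subset of the $F_j$ meets properly the scheme $Y$, each component $E$ of $B$, and each component of $E\cap|M|$. For the vertical ones among these schemes, this is a nonempty open condition on the residues of the coefficients. It then follows for the horizontal ones, because every nonempty closed subset of $Y$ meets the Cartier divisor $M$.

Consequently $Z_j=F_j\cdots F_1\cdot[Y]$ has no component in $B$. Moreover, for $D\in\mathcal D$,
$$(D\cdot Z_j)^{\rm hor}=F_j\cdots F_1\cdot[D]^{\rm hor},\qquad(D\cdot Z_j)^{\rm ver}=F_j\cdots F_1\cdot[D]^{\rm ver}.\tag{1.3.2}$$

For a single ideal, the next formula is due to Gaffney and Gassler [GG] in the analytic case and to Cid-Ruiz and Cutkosky [CC] in general.

**(1.4) Proposition.** *In the situation of (1.3), for $k<n$,*
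$$e(I_1,\dots,I_{k-1};I_k)=H^{n-k-1}A_{I_1}\cdots A_{I_{k-1}}M\cdot[D_{I_k}]^{\rm hor}.$$

**Proof.** The projection formula gives
$$\operatorname{div}(f_j)\cdot\pi_*Z_{j-1}=\pi_*Z_j+\pi_*(D_{I_j}\cdot Z_{j-1}).$$
The last cycle lies in $V(I_j)$, and $\pi_*Z_j$ has no component there. By induction, $P_j=\pi_*Z_j$ and $\Lambda_k=\pi_*(D_{I_k}\cdot Z_{k-1})$. Vertical components push forward to zero, since $n-k>0$. Now apply (1.3.2) and (1.3.1). ∎

Accordingly, we define a multilinear form on $\mathcal D$ by
$$e(D_1,\dots,D_{k-1};D_k)=H^{n-k-1}(-D_1)\cdots(-D_{k-1})M\cdot[D_k]^{\rm hor},$$
and we write $I$ for $D_I$ in its arguments. The form is symmetric in the first $k-1$ arguments. Let $s(D_1,\dots,D_k)$ be its average over the $k$ choices of the last argument, and put $s_k^{i,j}(I,J)=s(I^{[i]},J^{[j]})$ for $i+j=k$.

**(1.5) Corollary.** *In the Setup (1.1), the following hold.*

1. *The number $e(I_1,\dots,I_{k-1};I_k)$ depends only on the integral closures of the ideals, and is additive with respect to products in each argument. In particular,*
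$$e_k(I^aJ^b)=\sum_{i+j=k}\binom ki s_k^{i,j}(I,J)\,a^ib^j.$$
2. *For $k<n$ and $t\ge0$,*
$$e_k(I\mathfrak m^t)=\sum_{i=1}^k\binom{k-1}{i-1}e_i(I)\,t^{k-i}.$$

**Proof.** Part (1) follows from (1.2) and (1.4). For (2), pass to the components of $\widehat R$, note that $[M]^{\rm hor}=0$, and expand $(A_I+tH)^{k-1}$. ∎

By multilinearity, $e_k$ extends to formal products of ideals with nonnegative real exponents. It is then a homogeneous polynomial of degree $k$ in the exponents, and both formulas remain valid.

## 2. The Surface Case

The following lemma is a form of the classical negativity of exceptional curves [Mu]; compare [T1] and [CM]. We include the proof because we also need it for surfaces that map onto a curve.

**(2.1) Lemma.** *Let $(S,\mathfrak n)$ be an excellent local ring with infinite residue field. Let $V$ be an integral projective $S$-scheme of dimension $r\ge2$ that is not contained in its closed fibre. Let $L_1,\dots,L_{r-2}$ be globally generated line bundles on $V$, and let $\Delta$ be a Cartier divisor supported in the closed fibre. Then*
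$$-\Delta^2L_1\cdots L_{r-2}\ge0.$$

**Proof.** After blowing up, we may assume that $\mathfrak n\mathcal O_V=\mathcal O_V(-C)$ is invertible. A general section of $L_1$ vanishes on no component of $C$. Its zero cycle is therefore effective and has no component in the closed fibre. Induction reduces us to $r=2$, and by resolution of excellent surfaces [Li] we may take $V$ regular.

Write $C=\sum C_i$, where the $C_i$ are positive multiples of distinct prime divisors, and write $\Delta=\sum x_iC_i$ with $x_i\in\mathbb Q$. We have $C_iC_j\ge0$ for $i\ne j$. We also have $C_iC\le0$, since $-C$ is globally generated. Hence
$$-\Delta^2=\sum_{i<j}(x_i-x_j)^2\,C_iC_j-\sum_ix_i^2\,C_iC\ge0.\qquad∎$$

Return to (1.3). For a prime $\mathfrak p$, let $Y_{\mathfrak p}=Y\times_X\operatorname{Spec}R_{\mathfrak p}$. We denote degrees on its closed fibre by $(\ \cdot\ )_{\mathfrak p}$. If $I\sim_{k-1}J$ and $\mathfrak p$ has height $k$, then $D_I-D_J$ restricts to a divisor supported in that fibre.

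**(2.2) Proposition.** *Suppose $k\ge2$ and $I\sim_{k-1}J$, and put $\Delta=D_I-D_J$. If $\mathfrak p$ has height $k$ and $\overline{I_{\mathfrak p}}\ne\overline{J_{\mathfrak p}}$, then*
$$-(\Delta^2A_{IJ}^{k-2})_{\mathfrak p}>0.$$

**Proof.** We localize at $\mathfrak p$ and write $A=A_{IJ}$. On the normalized blowup of $IJ$, the ideals $I$ and $J$ define different Cartier divisors. So there is a prime divisor $E$ whose valuation $v$ satisfies, say, $v(I)>v(J)$. It lies in the closed fibre and has dimension $k-1$. Since $A$ is ample on this blowup, $A^{k-1}\cdot E>0$.

Choose $N>v(IJ)$ and put $Q=IJ+\mathfrak p^N$. Pass to a normal blowup of $Y_{\mathfrak p}$ on which $I+J$ and $Q$ are invertible, and replace $E$ by its strict transform. Intersection numbers are unchanged. By (2.1), the form
$$\langle D,D'\rangle=-DD'A^{k-2}$$
is positive semidefinite on Cartier divisors supported in the closed fibre.

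The divisors $\Delta_1=D_I-D_{I+J}$ and $\Delta_2=D_J-D_{I+J}$ are effective and lie in the closed fibre. They are disjoint, because their ideal sheaves add up to the structure sheaf. Hence
$$\langle\Delta,\Delta\rangle=\langle\Delta_1,\Delta_1\rangle+\langle\Delta_2,\Delta_2\rangle.$$
Also, $E$ is a component of $\Delta_1$.

The sections of $\mathcal O(A_Q)$ coming from $\mathfrak p^N$ vanish on $E$. So a set of generators of $IJ$ generates both $\mathcal O(A_Q)|_E$ and $\mathcal O(A)|_E$. The two resulting maps from $E$ to projective space agree at the generic point, hence everywhere. The two line bundles on $E$ are therefore isomorphic, and
$$\langle\Delta_1,D_Q\rangle=A_QA^{k-2}\cdot[\Delta_1]\ge A_QA^{k-2}\cdot E=A^{k-1}\cdot E>0.$$
The Cauchy–Schwarz inequality gives $\langle\Delta_1,\Delta_1\rangle>0$. ∎

## 3. The General Case

The form $e$ is not symmetric in all its arguments. Part (2) of the next lemma measures the failure of symmetry.

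**(3.1) Lemma.** *In the situation of (1.3), suppose $2\le k<n$ and $I\sim_{k-1}J$. Put $\Delta=D_I-D_J$.*

1. *For $D_1,\dots,D_{k-1}\in\mathcal D$,*
$$e(D_1,\dots,D_{k-1};\Delta)=\sum_{\operatorname{ht}\mathfrak p=k}e(R/\mathfrak p)\,\bigl((-D_1)\cdots(-D_{k-1})\Delta\bigr)_{\mathfrak p}.$$
2. *For each ideal $K$ under discussion, there is an effective horizontal $(k-1)$-cycle $W_K$ that meets $|\Delta|$ only in the closed fibre and satisfies*
$$e(D_1,\dots,D_{k-2},\Delta;K)=e(D_1,\dots,D_{k-2},K;\Delta)+(-D_1)\cdots(-D_{k-2})\,\Delta\cdot W_K$$
*for all $D_1,\dots,D_{k-2}\in\mathcal D$.*

**Proof.** Since $Y$ is normal, the closed set $T=\pi(|\Delta|)$ has dimension at most $n-k$.

(1) By linearity we may assume $D_j=D_{I_j}$. By (1.3.1), the left side is the multiplicity of $\pi_*(F_{k-1}\cdots F_1\cdot[\Delta]^{\rm hor})$. This is an $(n-k)$-cycle supported in $T$. Its coefficient along $V(\mathfrak p)$ is the degree of the zero-cycle $F_{k-1}\cdots F_1\cdot[\Delta]$ on $Y_{\mathfrak p}$, as required.

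(2) For $D\in\mathcal D$, commutativity gives
$$M\cdot[D]^{\rm hor}=D\cdot[M]+H\cdot[D]^{\rm ver}$$
in the Chow group of the closed fibre. Therefore
$$e(D_1,\dots,D_{k-1};D_k)=H^{n-k}(-D_1)\cdots(-D_{k-1})\cdot[D_k]^{\rm ver}-H^{n-k-1}(-D_1)\cdots(-D_k)\cdot[M].$$
The last term is symmetric in all $k$ divisors.

Let $Z$ be the $k$-cycle $Z_{n-k}$ of (1.3), formed with $n-k$ general elements of $\mathfrak m$. Put $\Omega=(-D_1)\cdots(-D_{k-2})$. By the last formula and (1.3.2),
$$e(D_1,\dots,D_{k-2},\Delta;K)-e(D_1,\dots,D_{k-2},K;\Delta)=\Omega\cdot\bigl(D_K\cdot(\Delta\cdot Z)^{\rm ver}-\Delta\cdot(D_K\cdot Z)^{\rm ver}\bigr).$$
The chosen elements of $\mathfrak m$ have no common zero on $T$ other than the closed point. Thus $|Z|\cap|\Delta|$ lies in the closed fibre. In the Chow group of that fibre, we obtain
$$D_K\cdot(\Delta\cdot Z)^{\rm ver}=D_K\cdot(\Delta\cdot Z)=\Delta\cdot(D_K\cdot Z).$$
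The assertion follows with $W_K=(D_K\cdot Z)^{\rm hor}$. ∎

**(3.2) Proposition.** *Under the assumptions of (3.1), for all ideals $K_1,\dots,K_{k-2}$,*
$$s(K_1,\dots,K_{k-2},\Delta,\Delta)\ \ge\ e(K_1,\dots,K_{k-2},\Delta;\Delta)\ \ge\ 0.$$
*The numbers $\alpha_i=e(I^{[i]},J^{[k-2-i]},\Delta;\Delta)$, for $0\le i\le k-2$, all vanish if and only if $I\sim_kJ$.*

**Proof.** The second inequality follows from (3.1)(1), by applying (2.1) to each $Y_{\mathfrak p}$.

For the first, consider the $k$ terms whose average is $s$. Two of them equal $e(K_1,\dots,K_{k-2},\Delta;\Delta)$. By (3.1)(2), the term with last argument $K_l$ exceeds this number by
$$-\Delta^2\prod_{j\ne l}A_{K_j}\cdot W_{K_l}.$$
This is nonnegative, by (2.1) applied to the components of $W_{K_l}$.

Finally,
$$\sum_i\binom{k-2}{i}\alpha_i=-\sum_{\operatorname{ht}\mathfrak p=k}e(R/\mathfrak p)\,(\Delta^2A_{IJ}^{k-2})_{\mathfrak p}.$$
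By (2.2), this is positive unless $I\sim_kJ$. If $I\sim_kJ$, then $\Delta$ vanishes on each of these $Y_{\mathfrak p}$, and all the $\alpha_i$ are zero. ∎

**(3.3) Gassler's numbers.** Let $R$ be the local ring of an equidimensional complex analytic germ, and let $i+j=k$ with $i,j\ge1$. Take general elements $f_1,\dots,f_i\in I$ and $g_1,\dots,g_j\in J$, and general linear combinations $h_1,\dots,h_k$ of them. Intersect the closure of $V(h_1,\dots,h_{k-1})\setminus V(I+J)$ with $V(h_k)$. Then $e_k^{i,j}(I,J)$ is the multiplicity of the part of this cycle lying in $V(I+J)$ [Ga, (2.4)]. These numbers can differ from the $s_k^{i,j}$, so we compare the two.

**(3.4) Lemma.** *In the situation of (3.3), if $I\sim_{k-1}J$, then $e_k^{i,j}(I,J)\le s_k^{i,j}(I,J)$. If $\bar I=\bar J$, then $e_k^{i,j}(I,J)=e_k(I)$.*

**Proof.** After linear changes among the $f$'s and among the $g$'s, we may replace $h_1,\dots,h_{k-1}$ by
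$$f_1,\dots,f_{i-1},\quad g_1,\dots,g_{j-1},\quad h=f+tg,$$
and $h_k$ by $g$. Here $f=f_i$, $g=g_j$, and $t\in\mathbb C$. We choose the first $k-2$ elements, then $f$, then $g$, then $t$, each general with respect to the earlier choices.

Let $P$ be the cycle $P_{k-2}$ of (1.1) formed with the first $k-2$ elements. The sets $V(I)$, $V(J)$ and $V(I+J)$ contain the same primes of height less than $k$. So the cycle of the closure in (3.3) is the part of $\operatorname{div}(h)\cdot P$ not lying in $V(I+J)$.

Let $V$ be the normalization of a component of $P$. Every prime divisor $\Gamma$ of $V$ lies over a prime of height $k-1$, so $I$ and $J$ have the same order $w_\Gamma$ along $\Gamma$. Put $W=\sum w_\Gamma\Gamma$. On $V$ we have
$$\operatorname{div}f=W+P_f,\qquad\operatorname{div}g=W+P_g,\qquad\operatorname{div}h=W+P_h.$$
Here $P_f,P_g,P_h$ are effective and share no component with $W$, and $P_g$ shares no component with $P_f$ or $P_h$. Thus the principal divisors of $g$ and $h/f$ meet properly. Since $h/f=1$ on the components of $P_g$, commutativity yields
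$$\operatorname{div}(g)\cdot P_h=\operatorname{div}(g)\cdot P_f+\sum_\Gamma w_\Gamma\operatorname{div}\bigl((1+tg/f)|_\Gamma\bigr).\tag{3.4.1}$$

We use Rees' degree formula [R2]. For each $\Gamma$, it provides finitely many discrete valuations $v$, centered at the closed point of $\Gamma$, and integers $d_v>0$ with the following property: for every nonzero rational function $\phi$ on $\Gamma$, the pushforward of $\operatorname{div}\phi$ to $X$ has multiplicity $\sum d_v\,v(\phi)$. For general $t$,
$$v(1+tg/f)=\min\{0,v(g/f)\}\le0.$$

Push (3.4.1) forward to $X$, take the multiplicity of the part in $V(I+J)$, and sum over the components of $P$ with their coefficients. The last term of (3.4.1) lies over $V(I+J)$, so it contributes at most zero. Since $V(I+J)\subseteq V(J)$, we get
$$e_k^{i,j}(I,J)\le e(I^{[i]},J^{[j-1]};J).\tag{3.4.2}$$
By symmetry, also $e_k^{i,j}(I,J)\le e(I^{[i-1]},J^{[j]};I)$. The number $s_k^{i,j}$ is a weighted average of these two bounds.

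Now let $\bar I=\bar J$. The composite of $\operatorname{ord}_\Gamma$ and $v$ takes the same minimum value on $I$ and on $J$. General $f$ and $g$ attain these minima, so $v(g/f)=0$. Also $V(I+J)=V(J)$. Hence (3.4.2) is an equality, and its right side is $e_k(I)$. ∎

**(3.5) Theorem.** *In the Setup (1.1), suppose $2\le k\le n$ and $I\sim_{k-1}J$. Then the polynomial $\lambda\mapsto e_k(I^{1-\lambda}J^\lambda)$ is convex on $[0,1]$, and it is affine only if $I\sim_kJ$. Moreover, for $i+j=k$ with $i,j\ge1$,*

(a) $\quad e(I^{[k-1]};J)+e(J^{[k-1]};I)\le e_k(I)+e_k(J)$;

(b) $\quad e_k(IJ)\le2^{k-1}\bigl(e_k(I)+e_k(J)\bigr)$;

(c) $\quad k\,s_k^{i,j}(I,J)\le i\,e_k(I)+j\,e_k(J)$;

(d) $\quad k\,e_k^{i,j}(I,J)\le i\,e_k(I)+j\,e_k(J)$, *if $R$ is the local ring of an analytic germ.*

*Equality in any one of these implies $I\sim_kJ$. Conversely, $I\sim_kJ$ implies equality in* (a).

**Proof.** By (1.2), we may assume that we are in the situation of (3.2). The sum of the $\alpha_i$ telescopes:
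$$\sum_i\alpha_i=e(I^{[k-1]};\Delta)-e(J^{[k-1]};\Delta).\tag{3.5.1}$$
This is the right side of (a) minus its left side. So (3.2) proves all the assertions about (a).

The second differences of the sequence $s_k^{0,k},s_k^{1,k-1},\dots,s_k^{k,0}$ are
$$\sigma_i=s(I^{[i]},J^{[k-2-i]},\Delta,\Delta)\ge\alpha_i\ge0.$$
The sequence is thus convex, and its end terms are $e_k(J)$ and $e_k(I)$. This gives (c). Equality at one interior term forces all the $\sigma_i$ to vanish, and then $I\sim_kJ$. The assertions about (d) follow from those about (c) and Lemma (3.4).

The second derivative of $e_k(I^{1-\lambda}J^\lambda)$ is
$$k(k-1)\sum_i\binom{k-2}{i}\sigma_i\,(1-\lambda)^i\lambda^{k-2-i}.$$
It is positive on $(0,1)$ unless all the $\sigma_i$ vanish. This proves the first assertion. Taking $\lambda=1/2$ gives the assertions about (b). ∎

**(3.6) Corollary.** *In the Setup (1.1), the ideals $I$ and $J$ have the same integral closure if and only if the following two conditions hold.*

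1. *$2e_1(I+J)\ge e_1(I)+e_1(J)$.*
2. *For each $k=2,\dots,n$, at least one of* (a)–(d) *holds with $\ge$ in place of $\le$. The choice of the inequality, and of $(i,j)$, may depend on $k$.*

*Furthermore, write $\mathbf e=(e_1,\dots,e_n)$. If $I\sim_1J$, in particular if both ideals have height at least two, then*
$$2\,\mathbf e(IJ)\le\mathbf e(I^2)+\mathbf e(J^2)$$
*in the lexicographic order, with equality if and only if $\bar I=\bar J$.*

**Proof.** If $\bar I=\bar J$, then all these relations are equalities, by (1.5) and (3.4).

For a prime $\mathfrak p$ of height one, Rees' theorem [R1] gives $e((I+J)_{\mathfrak p})\le e(I_{\mathfrak p})$, with equality only if the two ideals have the same integral closure. The same holds for $J$. By (1.1.1), condition (1) therefore implies $I\sim_1J$. Condition (2) and Theorem (3.5) now give $I\sim_kJ$ for every $k$, by induction.

In the last assertion, the first entries of the two sides agree by (1.5). The same induction, applied to (b), shows that the first entry in which they differ is smaller on the left. If there is no such entry, it shows that $\bar I=\bar J$. ∎

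**(3.7) Earlier criteria.** Gassler's theorem follows from (3.6), and only the outer equalities $e_k(I)=e_k^{k-1,1}$ and $e_k^{1,k-1}=e_k(J)$ of (0.2) are needed. They turn the sum of the inequalities (d) for $(k-1,1)$ and $(1,k-1)$ into an equality. So one of the two holds with $\ge$.

The Rees theorem of [GG, PTUV], for ideals of positive height, also follows. Suppose $I\subseteq J$ and $I\sim_{k-1}J$ with $k\ge2$. Then $\Delta$ is effective, so (3.1) gives
$$s(K_1,\dots,K_{k-1},\Delta)\ge e(K_1,\dots,K_{k-1};\Delta)\ge0$$
for all ideals $K_l$. Hence
$$e_k(I)-e_k(J)=\sum_{i+j=k-1}s(I^{[i]},J^{[j]},\Delta)$$
is at least the number (3.5.1). Thus $e_k(I)\le e_k(J)$ forces $I\sim_kJ$.

## 4. The Minkowski Inequality

**(4.1) The gauge of an ideal.** Let $K$ be an ideal, or a nontrivial formal product of ideals, and put $\Phi_K(z)=\sum_ke_k(K)z^k$. For $\varepsilon>0$, define $\|K\|_\varepsilon>0$ by
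$$\Phi_K(1/\|K\|_\varepsilon)=\varepsilon.$$
The definition is modelled on the Luxemburg norm of an Orlicz space. The gauge $\|K\|_\varepsilon$ depends only on the integral closure, and $\|K^a\|_\varepsilon=a\|K\|_\varepsilon$. It is unchanged on passing to $R[[u]]$. If $K$ is $\mathfrak m$-primary, then $\|K\|_\varepsilon=(e(K)/\varepsilon)^{1/n}$.

Let $e_c(K)$ be the first nonzero Segre number, and put
$$b_j=e_{c+j}(K)/e_c(K),\qquad\tau=(\varepsilon/e_c(K))^{1/c},\qquad y=\tau\|K\|_\varepsilon.$$
The defining equation becomes $y^c=1+\sum_{j\ge1}b_j(\tau/y)^j$. The implicit function theorem gives, for small $\varepsilon$, a convergent expansion
$$\|K\|_\varepsilon=\tau^{-1}+\sum_{j\ge1}r_j(K)\,\tau^{j-1}.\tag{4.1.1}$$
Comparing coefficients, we find
$$r_j=b_j/c+Q_j(b_1,\dots,b_{j-1}),\tag{4.1.2}$$
where the polynomial $Q_j$ depends only on $c$ and $j$. If $b_i$ is given weight $i$, then $Q_j$ is homogeneous of weight $j$, as one sees by rescaling $\tau$. The same formulas apply to any convergent real power series with positive leading coefficient in place of $\Phi_K$.

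The nonlinear terms of $Q_j$ could destroy the convexity given by (3.5). The next two lemmas let us avoid them.

**(4.2) Lemma.** *Let $t\ge0$ and $c+j<n$. Then $r_j(K\mathfrak m^t)=r_j(K)$ if $j\ge2$, and $r_j(K\mathfrak m^t)=r_j(K)+t$ if $j=1$.*

**Proof.** By (1.5)(2),
$$\Phi_{K\mathfrak m^t}(z)\equiv\Phi_K\Bigl(\frac z{1-tz}\Bigr)\pmod{z^n}.$$
The right side takes the value $\varepsilon$ at $1/z=\|K\|_\varepsilon+t$. By (4.1.2), $r_j$ depends only on the terms of degree at most $c+j$. ∎

**(4.3) Lemma.** *Suppose $k\ge1$, $k+1<n$ and $I\sim_kJ$. Put $K_\lambda=I^{1-\lambda}J^\lambda$. If $e_{k+1}(K_\lambda)$ is affine in $\lambda$, then $e_k(K_\lambda)$ is constant.*

**Proof.** Consider the polynomial $G(\lambda,t)=e_{k+1}(K_\lambda\mathfrak m^t)$ on $[0,1]\times[0,\infty)$. After clearing denominators, any two rational points of this strip give ideals related by $\sim_k$. So $G$ is convex, by (3.5), homogeneity and continuity. Its Hessian is therefore positive semidefinite on the closed strip.

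By (1.5)(2),
$$G(\lambda,t)=e_{k+1}(K_\lambda)+kt\,e_k(K_\lambda)+O(t^2).$$
At $t=0$ we have $G_{\lambda\lambda}=0$. Semidefiniteness forces $G_{\lambda t}=0$ there, which is the claim. ∎

**(4.4) Proposition.** *Let $I$ and $J$ have height $c$, with $I\sim_cJ$ and $\bar I\ne\bar J$. For fixed $0<\lambda<1$ and all small $\varepsilon$,*
$$\|I^{1-\lambda}J^\lambda\|_\varepsilon<(1-\lambda)\|I\|_\varepsilon+\lambda\|J\|_\varepsilon.$$

**Proof.** Replace $R$ by $R[[u]]$, and let $\mathfrak m$ and $n$ now refer to this ring. Then $I\not\sim_{n-1}J$, and in particular $c+1<n$.

Put $K_\lambda=I^{1-\lambda}J^\lambda$. By (1.1.1), $e_c(K_\lambda)$ is constant. So the parameter $\tau$ in (4.1.1) does not depend on $\lambda$, and it suffices to prove the following.

$(*)$ There is $p\ge1$ with $c+p<n$ such that $r_j(K_\lambda)$ is affine in $\lambda$ for $j<p$, and $r_p(K_\lambda)$ is strictly convex on $[0,1]$.

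Raising both ideals to the $N$th power multiplies $r_j$ by $N^j$. By (4.2), multiplying one of them by a power of $\mathfrak m$ adds an affine function to $r_1$ and leaves the other $r_j$ with $c+j<n$ unchanged. So neither operation affects $(*)$. Nor do they affect the height, or the relations $I\sim_cJ$ and $I\not\sim_{n-1}J$. Since
$$e_{c+1}(I\mathfrak m^t)=e_{c+1}(I)+ct\,e_c(I),$$
we can use these operations to arrange that
$$e_{c+1}(I)=e_{c+1}(J).\tag{4.4.1}$$

Let $p\ge1$ be minimal such that $e_{c+p}(K_\lambda)$ is not affine. Such a $p$ exists with $c+p<n$, since otherwise (3.5) would give $I\sim_{n-1}J$ by induction. The same induction gives $I\sim_{c+p-1}J$. We now regard the $b_j$ as functions of $\lambda$.

- By (3.5), $b_p$ is a convex polynomial that is not affine, so it is strictly convex.
- By (4.3), $b_1,\dots,b_{p-2}$ are constant.
- If $p\ge2$, then $b_{p-1}$ is affine. If $p=2$, it is constant by (4.4.1).

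For $p\ge3$, a monomial of weight at most $p$ contains $b_{p-1}$ at most once. So in all cases $Q_j(b_1,\dots,b_{j-1})$ is affine for $j\le p$. Now (4.1.2) proves $(*)$. ∎

**(4.5) Theorem.** *Let $I,J$ be ideals as in the Setup (1.1). If both have height one, assume that $I^a\sim_1J^b$ for some positive integers $a,b$. Then exactly one of the following holds.*

1. *There are positive integers $a,b$ with $\overline{I^a}=\overline{J^b}$, and $\|IJ\|_\varepsilon=\|I\|_\varepsilon+\|J\|_\varepsilon$ for all $\varepsilon>0$.*
2. *There are no such integers, and $\|IJ\|_\varepsilon<\|I\|_\varepsilon+\|J\|_\varepsilon$ for all sufficiently small $\varepsilon>0$.*

**Proof.** If $\overline{I^a}=\overline{J^b}$, then $\overline{(IJ)^b}=\overline{I^{a+b}}$, and the equality follows from homogeneity. Assume from now on that there are no such integers.

Suppose first that the heights differ, say $c=\operatorname{ht}I<\operatorname{ht}J$. Then $e_c(IJ)=e_c(I)$ by (1.1.1). By (4.1.1), $\|IJ\|_\varepsilon-\|I\|_\varepsilon$ stays bounded as $\varepsilon\to0$, while $\|J\|_\varepsilon\to\infty$. This gives (2).

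Suppose next that both ideals have height $c\ge2$. For primes of height $c$, put $x_{\mathfrak p}=e(I_{\mathfrak p})^{1/c}$ and $y_{\mathfrak p}=e(J_{\mathfrak p})^{1/c}$. Apply (1.1.1), then (0.1) in each $R_{\mathfrak p}$, then Minkowski's inequality for finite sums. This gives
$$e_c(IJ)^{1/c}\le\Bigl(\sum_{\mathfrak p}e(R/\mathfrak p)(x_{\mathfrak p}+y_{\mathfrak p})^c\Bigr)^{1/c}\le e_c(I)^{1/c}+e_c(J)^{1/c}.$$
If either inequality is strict, the leading terms of (4.1.1) give (2). Otherwise the nonzero vectors $(x_{\mathfrak p})$ and $(y_{\mathfrak p})$ are proportional, and (0.1) is an equality at each prime in their common support. At such a prime, $\overline{I_{\mathfrak p}^a}=\overline{J_{\mathfrak p}^b}$ with $a/b=y_{\mathfrak p}/x_{\mathfrak p}$. This ratio is independent of $\mathfrak p$, so $I^a\sim_cJ^b$ for suitable $a,b$.

If both ideals have height $c=1$, the last relation holds by assumption. In either case, apply (4.4) to $I^a$ and $J^b$ with $\lambda=a/(a+b)$. Since $(I^a)^{1-\lambda}(J^b)^\lambda=(IJ)^{ab/(a+b)}$, dividing by $ab/(a+b)$ gives (2). ∎

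## 5. Examples and an Application

We use two formulas. In $\mathbb C\{x,y\}$, let $f\ne0$ and let $\mathfrak a$ be $\mathfrak m$-primary. The polar curve $P_1$ of $f\mathfrak a$ is defined by a general element of $\mathfrak a$, so
$$e_2(f\mathfrak a)=e(\mathfrak a)+e(\mathfrak a;R/fR).$$
In $\mathbb C\{x_1,\dots,x_k\}$, let $\mathfrak q=(x_1,\dots,x_{k-1})$. By Bézout's theorem, the polar curve of $\mathfrak q^N\mathfrak m^t$ consists of $(N+t)^{k-1}-N^{k-1}$ lines. Hence
$$e_k(\mathfrak q^N\mathfrak m^t)=(N+t)\bigl((N+t)^{k-1}-N^{k-1}\bigr).$$

**(5.1) Sharpness of the product bound.** Take $I=\mathfrak q^N\mathfrak m^a$ and $J=\mathfrak q^N\mathfrak m^b$, so that $I\sim_{k-1}J$. As $N\to\infty$, the triple $(e_k(I),e_k(J),e_k(IJ))$, divided by $(k-1)N^{k-1}$, tends to $(a,\,b,\,2^{k-1}(a+b))$. So (3.5)(b) is asymptotically sharp for every ratio of $e_k(I)$ to $e_k(J)$. In particular, (0.1) does not hold for the individual Segre numbers.

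**(5.2) Every codimension is needed.** In $\mathbb C\{x_1,\dots,x_n\}$, take $I=(x_1,\dots,x_k)$ and $J=I^2$. All the numbers in (3.6)(1) and in (a)–(c) vanish in codimensions other than $k$. Yet $\bar I\ne\bar J$.

**(5.3) The lexicographic order and the size of $\varepsilon$.** In $\mathbb C\{x,y,z\}$, take $I=(x,y)$ and $J=(x,y-z^N)$. Then
$$\mathbf e(I)=\mathbf e(J)=(0,1,0),\qquad\mathbf e(IJ)=(0,2,4N).$$
Indeed, for $N=1$ the ideal $IJ$ is generated by quadrics and its polar curve consists of two lines. The general case follows by pulling back along $z\mapsto z^N$.

Thus $e_3(IJ)$ has no bound in terms of $\mathbf e(I)$ and $\mathbf e(J)$. Also $\|IJ\|_\varepsilon\ge(4N/\varepsilon)^{1/3}$. So the range of $\varepsilon$ in (4.5)(2) must depend on the ideals.

**(5.4) Height one.** In $\mathbb C\{x,y\}$, take $I=x^2(y,x^2)$ and $J=y^2(x,y^2)$. Then $\mathbf e(I)=\mathbf e(J)=(2,4)$ and $\mathbf e(IJ)=(4,18)$. So the inequality (3.5)(b) fails for this pair. By (4.1.1),
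$$\|IJ\|_\varepsilon-\|I\|_\varepsilon-\|J\|_\varepsilon\longrightarrow\tfrac12\qquad(\varepsilon\to0).$$
The assumptions in codimension one in (3.5) and (4.5) are therefore necessary.

**(5.5) Three statements of [Ga].** The example following [Ga, (4.4)] is the pair $(z)$, $z\mathfrak m$ on $(\mathbb C^3,0)$. These ideals agree off the origin, but the moving parts of their second Segre numbers are $0$ and $1$. This contradicts [Ga, (4.2)] for $k=2$.

On $(\mathbb C^2,0)$, the ideals $I=(x)$ and $J=x\mathfrak m$ satisfy the assumptions of [Ga, (4.7)] for $k=2$. The second Segre numbers of $I$, $J$ and $IJ$ are $0$, $2$ and $3$. So the inequality between square roots asserted there fails.

Finally, take $I=x^3\mathfrak m$ and $J=x^3(x^{13},y^9)$ on $(\mathbb C^2,0)$. They agree in codimension one, and the chain condition holds. The second Segre numbers of $I$, $J$ and $IJ$ are $4$, $144$ and $196$. So $e_2(IJ)^{1/2}=e_2(I)^{1/2}+e_2(J)^{1/2}$, although no powers of $I$ and $J$ have the same integral closure. This contradicts [Ga, (4.8)(2)].

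**(5.6) Whitney equisingularity.** Let $f_0,f_1\colon(\mathbb C^n,0)\to(\mathbb C,0)$, with $n\ge2$, define reduced hypersurfaces. Put $T_i=\mathfrak m\operatorname{Jac}(f_i)+(f_i)$. Gaffney [G, Proposition 3.3] showed that if $\overline{T_0}=\overline{T_1}$, then the smooth part of the hypersurface $f_0+t(f_1-f_0)=0$ is Whitney regular along the $t$-axis at $t=0$ and $t=1$.

The ideals $T_i$ have height at least two. By (3.6), this conclusion therefore holds whenever
$$e_k(T_0T_1)\ge2^{k-1}\bigl(e_k(T_0)+e_k(T_1)\bigr)\qquad(k=2,\dots,n).$$
These inequalities, which involve only ordinary Segre numbers, can replace the equalities of mixed Segre numbers in [Ga, (4.11)].

## References

[AM] R. Achilles and M. Manaresi, *Multiplicities of a bigraded ring and intersection theory*, Math. Ann. **309** (1997), 573–591.

[AR] R. Achilles and S. Rams, *Intersection numbers, Segre numbers and generalized Samuel multiplicities*, Arch. Math. **77** (2001), 391–398.

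[CC] Y. Cid-Ruiz and S. D. Cutkosky, *Intersection product formulas and integral dependence*, arXiv:2611.06370.

[CJ] R. Callejas-Bedregal and V. H. Jorge Pérez, *Mixed multiplicities for arbitrary ideals and generalized Buchsbaum–Rim multiplicities*, J. London Math. Soc. **76** (2007), 384–398.

[CM] S. D. Cutkosky and J. Montaño, *Multiplicities and degree functions in local rings via intersection products*, arXiv:2503.14429.

[CPU] Y. Cid-Ruiz, C. Polini and B. Ulrich, *Multidegrees, families, and integral dependence*, arXiv:2405.07000.

[CS] S. D. Cutkosky and P. Sarkar, *Multiplicities and mixed multiplicities of arbitrary filtrations*, arXiv:2102.08165.

[Cu] S. D. Cutkosky, *Multiplicities of graded families of ideals on Noetherian local rings*, arXiv:2603.06844.

[FJ] T. H. Freitas and V. H. Jorge Pérez, *Generalized mixed sequence multiplicity*, arXiv:2609.33531.

[Fu] W. Fulton, *Intersection Theory*, Springer, 1984.

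[G] T. Gaffney, *Integral closure of modules and Whitney equisingularity*, Invent. Math. **107** (1992), 301–322.

[Ga] R. Gassler, *Mixed Segre numbers and integral closure of ideals*, arXiv:alg-geom/9703018.

[GG] T. Gaffney and R. Gassler, *Segre numbers and hypersurface singularities*, J. Algebraic Geom. **8** (1999), 695–736.

[Ka] D. Katz, *Note on multiplicity*, Proc. Amer. Math. Soc. **104** (1988), 1021–1026.

[Li] J. Lipman, *Desingularization of two-dimensional schemes*, Ann. of Math. **107** (1978), 151–207.

[Mu] D. Mumford, *The topology of normal singularities of an algebraic surface and a criterion for simplicity*, Publ. Math. IHÉS **9** (1961), 5–22.

[PTUV] C. Polini, N. V. Trung, B. Ulrich and J. Validashti, *Multiplicity sequence and integral dependence*, Math. Ann. **378** (2020), 951–969.

[R1] D. Rees, *$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals*, Proc. Cambridge Philos. Soc. **57** (1961), 8–17.

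[R2] D. Rees, *Degree functions in local rings*, Proc. Cambridge Philos. Soc. **57** (1961), 1–7.

[RS] D. Rees and R. Y. Sharp, *On a theorem of B. Teissier on multiplicities of ideals in local rings*, J. London Math. Soc. **18** (1978), 449–463.

[St] The Stacks Project, chapter *Chow Homology and Chern Classes*.

[T1] B. Teissier, *Sur une inégalité à la Minkowski pour les multiplicités*, appendix to a paper of D. Eisenbud and H. Levine, Ann. of Math. **106** (1977), 38–44.

[T2] B. Teissier, *On a Minkowski-type inequality for multiplicities II*, in: C. P. Ramanujam, a Tribute, Tata Institute, 1978, 347–361.
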